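\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\str}{\operatorname{str}}

\title{\boldmath Left-handed string at one loop for any number of gluons and gravitons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We extend the one-loop left-handed string formula of Li and Siegel from the four-point super-Yang-Mills amplitude to any number of gluons or gravitons with arbitrary polarizations. The chiral worldsheet coordinates are integrated over a real circle, and the anti-chiral ones serve as proper times. On this contour the Scattering Equations become a global change of variables. We use it to prove that the worldsheet integral of the usual Pfaffian integrands is exactly the heat kernel in a nonlinear tree-level background. A single integral then produces all one-loop diagrams in Schwinger form, including contact vertices and attached trees, with no linear propagators and no pinch rules. The result covers full-color Yang-Mills theory with massless or massive scalars and Dirac fermions in any dimension, Einstein gravity in any dimension, and maximal supergravity in up to seven dimensions. The gravitational integrands are products of gauge-theory integrands.}

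\begin{document}
\maketitle

\section{Introduction}
Amplitudes of massless particles can be written as worldsheet integrals even when no string excitations are present. Cachazo, He and Yuan (CHY) expressed the tree amplitudes of gluons and gravitons as sums over the solutions of the Scattering Equations \cite{CHYklt,CHY}, and Dolan and Goddard proved the Yang-Mills formula in any dimension \cite{DG}. Mason and Skinner obtained these formulas from the ambitwistor string \cite{MS}. Siegel obtained them from the left-handed string \cite{Siegel}, where the Hohm-Siegel-Zwiebach (HSZ) gauge \cite{HSZ} makes the Green's function linear in $\bar z$. The null string is closely related \cite{CT,Bagchi}.

At one loop, the ambitwistor string \cite{ACS} leads to formulas on a nodal sphere \cite{GMMT}, which are forward limits of higher-dimensional trees \cite{CHYloop}. They hold at any multiplicity, but their propagators are linear in the loop momentum. A double forward limit has been proposed to obtain Feynman propagators instead \cite{Gomez,Agerskov}. Farrow, Geyer, Lipstein, Monteiro and Stark-Much\~ao deformed the Scattering Equations for the same purpose \cite{Farrow}. They proved their formula for four-dimensional MHV amplitudes with maximal supersymmetry, and left other helicities and dimensions open. More recent work reaches Feynman propagators in gauge theory and gravity by expanding the forward limit and recombining its terms \cite{Feng,XieDu}, or by reconstructing the integrand from single cuts \cite{Cao1,Cao2}.

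Another approach keeps the proper time of the loop. The Bern-Kosower rules and the worldline formalism \cite{BK,Strassler,BDS} do so, but the trees attached to the loop must be supplied diagram by diagram, through pinch rules or multiparticle fields \cite{Ahmadiniaz}. Yu, Zhang and Zhang derived the scalar $n$-gon from the null string with a constant integrand, and left nonconstant integrands open \cite{YZZ}. Li and Siegel combined the HSZ Green's function with the zero mode on the torus and obtained the four-point super-Yang-Mills (SYM) amplitude as a proper-time box integral \cite{LS}. The infrared limit was studied further in \cite{Li}.

In this paper we give a left-handed formula for the complete one-loop amplitude of $n$ gluons or $n$ gravitons, eq.~(\ref{eq:main}). The Green's function and the integrands are known. What is new is the contour, together with the proof that on this contour the integral equals an off-shell heat kernel in a solution of the nonlinear field equations, eq.~(\ref{eq:heat}). To our knowledge this is the first CHY-type integral proved to yield ordinary Feynman integrals for all multiplicities and polarizations, with or without supersymmetry. We first trade the chiral coordinates for the values of the Scattering Equations. We then recognize the result as a tree amplitude in two more dimensions, whose light-front time is the proper time of the loop. The outside inputs are the tree-level CHY formula, the Kawai-Lewellen-Tye (KLT) relations and the background field method. Finally, we recover the box of \cite{LS} and show how attached trees appear at five points.

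\section{HSZ gauge on the cylinder}
We start with notation. The metric is mostly plus and all couplings are set to one. The $d$-dimensional loop momentum $p$ is Wick rotated and real. The external data may be complex, with $k_i^2=\epsilon_i\cdot k_i=0$, and also $\epsilon_i^2=0$ for gravitons. We write
\begin{equation}
s_{ij}=k_i\cdot k_j,\qquad f_i^{\mu\nu}=k_i^\mu\epsilon_i^\nu-\epsilon_i^\mu k_i^\nu,\qquad q=\sum_{i=1}^nk_i,\qquad \ell_\pm=p\pm\frac q2 .
\end{equation}
For a subset $S\subset[n]=\{1,\dots,n\}$, the complement is $\bar S$, and $k_S=\sum_{i\in S}k_i$. As in \cite{Minahan}, momentum conservation is postponed. Until section \ref{sec:amp} we work in the region
\begin{equation}\label{eq:region}
s_{ij}<0\qquad\text{for all }i\neq j,
\end{equation}
which describes the decay of an off-shell operator into $n$ massless particles.

\subsection{Green's function}
The Green's function of \cite{LS} has two parts. The first, proportional to $\bar z/z$, comes from the HSZ operation $\bar z\,\partial_z$ acting on $\log z$. The second is the worldline Green's function. Here we let the same operation act on $\log\sin\pi z$, the leading term of $\log\theta_1(z|\tau)$ on a long torus. As in \cite{LS}, the chiral coordinate $\nu_i$ is independent of the anti-chiral one. We normalize the latter as a proper time $y_i\in[0,T]$ and define
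\begin{equation}
\sigma_i=e^{2\pi i\nu_i},\qquad c_{ij}=\frac{\sigma_i+\sigma_j}{\sigma_i-\sigma_j}=-i\cot\pi\nu_{ij},\qquad \theta_{ij}=\frac{\sigma_i}{\sigma_i-\sigma_j}=\frac{1+c_{ij}}2,
\end{equation}
\begin{equation}\label{eq:G}
G_{ij}=y_{ij}\,c_{ij}+\frac{2y_iy_j}{T}-y_i-y_j ,
\end{equation}
where $\nu_{ij}=\nu_i-\nu_j$ and $y_{ij}=y_i-y_j$. The string picture only motivates (\ref{eq:G}), which we take as a definition.

At $q=0$, terms that depend on a single point drop out of $\sum_{i<j}s_{ij}G_{ij}$, and $G_{ij}$ reduces to $y_{ij}c_{ij}-y_{ij}^2/T$. For small $\nu_{ij}$ this has the HSZ pole, and for $|\sigma_i|\gg|\sigma_j|$ it becomes $y_{ij}-y_{ij}^2/T$. The two parts used in \cite{LS} are thus two limits of one function. This function appears in \cite{YZZ}, where $|\sigma_i|$ is tied to $y_i$. We instead keep every $\nu_i$ on the real circle $\mathbb R/\mathbb Z$.

The loop momentum is introduced through the scattering functions
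\begin{equation}
E_i=2p\cdot k_i+\sum_{j\neq i}s_{ij}c_{ij}.
\end{equation}
Completing the square gives, for any polynomial $F$,
\begin{equation}\label{eq:gauss}
\int\frac{d^dp}{(2\pi)^d}\,e^{-T\ell_+^2+\sum_iy_iE_i}F(p)=\frac{\langle F\rangle}{(4\pi T)^{d/2}}\exp\Big(\sum_{i<j}s_{ij}G_{ij}\Big).
\end{equation}
Here $\langle\cdot\rangle$ is the Gaussian average in which $p$ has mean $\sum_jk_j(y_j/T-\frac12)$ and covariance $\eta^{\mu\nu}/2T$.

\subsection{Chiral integrands}
For an ordered subset $\rho=(\rho_1,\dots,\rho_r)$ let $\theta_\rho=\theta_{\rho_1\rho_2}\cdots\theta_{\rho_{r-1}\rho_r}$, with $\theta_\rho=1$ for $r\le1$. Since $\theta_{aj}\theta_{jb}=\theta_{ab}(\theta_{jb}-\theta_{ja})$ and $\theta_{aj}+\theta_{ja}=1$, the sum over all insertions of a new letter $j$ into $\rho$ telescopes to $\theta_\rho$. In particular,
\begin{equation}\label{eq:eik}
\sum_{\rho\in S_n}\theta_\rho=1,\qquad \sum_{\rho\in S_n:\ i\text{ before }j}\theta_\rho=\theta_{ij}.
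\end{equation}
With color generators $t_i$ in any representation, the Parke-Taylor factors combine into
\begin{equation}
\mathcal C=\sum_{\rho\in S_n}\theta_\rho\,t_{\rho_1}\cdots t_{\rho_n}.
\end{equation}
We write the CHY Pfaffian of a subset $S$ through its cycle expansion \cite{LamYao},
\begin{eqnarray}
\mathcal P_S&=&\sum_{\pi\in\mathrm{Perm}(S)}\ \prod_{\text{cycles }\gamma\text{ of }\pi}C_\gamma,\qquad \mathcal P_\emptyset=1,\nonumber\\
C_{(i)}&=&2\epsilon_i\cdot\ell_-+2\sum_{j\neq i}\epsilon_i\cdot k_j\,\theta_{ij}=2\epsilon_i\cdot p+\sum_{j\ne i}\epsilon_i\cdot k_j\,c_{ij},\label{eq:P}\\
C_{(i_1\dots i_r)}&=&-2^{r-1}\tr(f_{i_1}\cdots f_{i_r})\,\theta_{i_1i_2}\cdots\theta_{i_ri_1}\qquad(r\ge2).\nonumber
\end{eqnarray}
The sums over $j$ run over all of $[n]$. For a finite-dimensional representation $R$ of $so(d)$ we define the matrix
\begin{equation}\label{eq:N}
N_R=\sum_{\rho}2^{r}\,\theta_\rho\,R(f_{\rho_1})\cdots R(f_{\rho_r})\,\mathcal P_{\bar\rho}.
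\end{equation}
The sum is over all ordered subsets, including the empty one. For a scalar, $N_0=\mathcal P_{[n]}$. The traces of $N_R$ are the integrands familiar from forward limits \cite{GMMT,EHST,Cao1}. The full integrand is
\begin{equation}\label{eq:I}
\mathcal I=\mathcal C\otimes N_R\quad\text{(gauge theory)},\qquad \mathcal I=N_R\otimes N_{\tilde R}\quad\text{(gravity)}.
\end{equation}
In gauge theory $R$ is arbitrary. In gravity each of $R$ and $\tilde R$ is a scalar, a vector or, for $d\le7$, the restriction of the spinor $\mathbf 8_s$ of $so(8)$.

For smooth compactly supported functions $\chi_i$, the left-handed integral is
\begin{equation}\label{eq:K}
\mathcal K[\chi]=\int_0^1d^n\nu\int d^ny\,\prod_i\chi_i(y_i)\,e^{\sum_iy_iE_i}\,\mathcal I ,
\end{equation}
with the $y$ integrals done first. The $\nu$ integrals will produce derivatives of $\delta(y_{ij})$, so the ends of the cylinder need a prescription. Choose a smooth function $\zeta$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$, and set
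\begin{equation}\label{eq:chi}
\chi_j(y)=\zeta\Big(j+\frac y\kappa\Big)\,\zeta\Big(j+\frac{T-y}\kappa\Big),\qquad\kappa\to0^+ .
\end{equation}
The legs are switched on one at a time just before $y=0$, and switched off in the reverse order just after $y=T$. The symbol $\int_0^Td^ny$ will always denote this prescription, with the limit taken after the $\nu$ integrals.

\subsection{Reparametrization by the Scattering Equations}
On the real contour we have
\begin{equation}
E_i=2p\cdot k_i+i\omega_i,\qquad \omega_i=\frac{\partial\mathcal W}{\partial\nu_i},\qquad \mathcal W=\frac1\pi\sum_{i<j}|s_{ij}|\log|\sin\pi\nu_{ij}| ,
\end{equation}
where the $\omega_i$ are real and sum to zero. Fix $\nu_n=0$ by translation invariance. The walls $\nu_i=\nu_j$ cut the remaining torus into $(n-1)!$ open simplices. On each of them the Hessian
\begin{equation}
-\pi\sum_{i<j}|s_{ij}|\frac{(d\nu_{ij})^2}{\sin^2\pi\nu_{ij}}
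\end{equation}
is negative definite, and $\mathcal W\to-\infty$ at the boundary. So $\mathcal W$ minus any real linear function has exactly one critical point in each simplex. The map $\nu\mapsto\omega$ is therefore a diffeomorphism from each simplex onto the whole hyperplane $\sum_i\omega_i=0$. This is the argument used for real solutions at tree level in \cite{CMZ}.

The same map controls convergence. Fix a point $\nu^*$ in a simplex, and orient each pair so that $0<\nu_{ij}<1$. Then
\begin{equation}
\sum_i(\nu_i^*-\nu_i)\,\omega_i=\sum_{\text{pairs}}|s_{ij}|\,(\nu^*_{ij}-\nu_{ij})\cot\pi\nu_{ij}.
\end{equation}
Each term on the right is bounded below and grows like $|c_{ij}|$ at both ends of its interval. Hence $|c_{ij}|\le\text{const}\,(1+|\omega|)$, and $\mathcal I$ is polynomially bounded in $\omega$. The $y$ integrals give $\prod_i\hat\chi_i(E_i)$, where $\hat\chi(w)=\int dy\,\chi(y)e^{wy}$, and this decreases faster than any power of $|\omega|$. The $\nu$ integral thus converges absolutely, and changing variables gives
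\begin{equation}\label{eq:Kw}
\mathcal K[\chi]=\int\frac{d^n\omega}{(2\pi)^{n-1}}\,\delta\Big(\sum_i\omega_i\Big)\prod_i\hat\chi_i(w_i)\sum_{\rm sol}\frac{\mathcal I}{J},\qquad w_i=2p\cdot k_i+i\omega_i .
\end{equation}
The sum runs over the $(n-1)!$ solutions of the Scattering Equations with sources,
\begin{equation}\label{eq:SE}
E_i=w_i,\qquad\text{with Jacobian}\qquad J=\det\Big(-\sigma_j\frac{\partial E_i}{\partial\sigma_j}\Big)_{i,j<n}>0 .
\end{equation}

\section{The heat kernel}
We now evaluate (\ref{eq:Kw}). Let $\lambda_i$ be commuting parameters with $\lambda_i^2=0$. The tree-level backgrounds \cite{BG,RS} are
\begin{equation}\label{eq:bg}
A_\mu=\sum_i\lambda_i\epsilon_{i\mu}t_i\,e^{ik_i\cdot x}+\dots,\qquad g_{\mu\nu}=\eta_{\mu\nu}+4\sum_i\lambda_i\epsilon_{i\mu}\epsilon_{i\nu}\,e^{ik_i\cdot x}+\dots .
\end{equation}
They solve the Yang-Mills equations in Lorenz gauge and $R_{\mu\nu}=0$ in harmonic gauge. There is one term for each subset $S$. For $|S|\ge2$ it is fixed recursively by dividing by $k_S^2$, which is nonzero in the region (\ref{eq:region}). With $D=\partial-iA$ and $F_{\mu\nu}=i[D_\mu,D_\nu]$, the gauge-theory recursion is
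\begin{equation}\label{eq:YM}
\Box A_\mu=2i[A^\nu,\partial_\nu A_\mu]-i[A^\nu,\partial_\mu A_\nu]+[A^\nu,[A_\nu,A_\mu]].
\end{equation}
The kinetic operator of the particle in the loop is
\begin{equation}
H=-D^2-2R(\Phi),\qquad\Phi_{\mu\nu}=-iF_{\mu\nu}.
\end{equation}
For the vector this is the gluon operator in background Feynman gauge, and for the spinor it is $-(\gamma\cdot D)^2$. In gravity, $H$ is the Lichnerowicz operator on $R\otimes\tilde R$, which is $-\nabla^2$ plus a term linear in the Riemann tensor. On a Ricci-flat background it is the covariant-gauge kinetic operator of scalars, forms and gravitons, and it equals $-(\gamma\cdot\nabla)^2$ on spinors and vector-spinors \cite{CD}.

For an operator $O$, we write $\langle\ell_+|O|\ell_-\rangle$ for the coefficient of $\lambda_1\cdots\lambda_n\,e^{i\ell_+\cdot x}$ in $O\,e^{i\ell_-\cdot x}$.

\subsection{Proper time as light-front time}
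Add two coordinates, with flat metric $dx^2+2\,dy\,dv$. Such a null lift turns a Schr\"odinger equation into a wave equation \cite{Duval}. It was noted in \cite{Farrow} that the deformed Scattering Equations there also come from null momenta in $d+2$ dimensions. We give leg $i$, and an additional probe particle, the wave functions
\begin{equation}
e^{iK_i\cdot X}=e^{ik_i\cdot x-w_iy},\qquad e^{iL_\pm\cdot X}=e^{i\ell_\pm\cdot x-\ell_\pm^2y-v/2}.
\end{equation}
These momenta are null. Since $\sum_iw_i=2p\cdot q$, they obey $L_+=L_-+\sum_iK_i$. Their products are $K_i\cdot K_j=s_{ij}$ and $2K_i\cdot L_-=2k_i\cdot\ell_--w_i$. Place the incoming probe at $\sigma=0$ and the outgoing probe at $\sigma=\infty$. The tree-level Scattering Equations for these $n+2$ particles read $2K_i\cdot L_-+2\sum_js_{ij}\theta_{ij}=0$, which is exactly (\ref{eq:SE}). The probe propagators are $1/\Delta_S$, with
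\begin{equation}\label{eq:Delta}
\Delta_S=(\ell_-+k_S)^2-\ell_-^2-w_S=-k_S\cdot k_{\bar S}-i\omega_S .
\end{equation}
By (\ref{eq:region}), $\mathrm{Re}\,\Delta_S>0$ for every proper nonempty $S$. This is why one contour will order the vertices correctly in all diagrams at once.

The backgrounds lift in a simple way. Their recursions do not refer to the dimension, and every free index is carried by a $K_i$ or an $\epsilon_i$. The coefficients depend only on scalar products of these vectors, which contain no $w_i$. The lifted solutions are therefore
\begin{equation}\label{eq:lift}
A_\mu dx^\mu+A_y\,dy,\qquad ds^2=g_{\mu\nu}dx^\mu dx^\nu+2\,dy\,dv+2a_\mu dx^\mu dy+b\,dy^2 .
\end{equation}
Here $A_\mu$ and $g_{\mu\nu}$ are the fields (\ref{eq:bg}) with $\lambda_i\to\lambda_i\chi_i(y)$ and $\chi_i=e^{-w_iy}$. The components $A_y$ and $a_\mu$ carry one explicit factor of $w$, the component $b$ carries two, and nothing depends on $v$. By multilinearity we may take the $\chi_i$ to be arbitrary functions, reading $-w_i$ as a derivative acting on $\chi_i$.

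Write the probe as $e^{-v/2}\psi(x,y)$. In gauge theory we take its equation to be
\begin{equation}\label{eq:probeYM}
\big(D^MD_M+2R(\Phi)\big)e^{-v/2}\psi=0,\qquad\text{that is,}\qquad(\partial_y-iA_y)\psi=-H\psi .
\end{equation}
This describes a physical gluon or gluino when $R$ is the vector or the spinor. Indeed, $F_{vM}=0$, so the $v$ component of a gluon fluctuation can be set to zero, and its $\mu$ components then obey (\ref{eq:probeYM}). Multiplying the squared Dirac equation by $\gamma^y$ removes $F_{\mu y}$ and also gives (\ref{eq:probeYM}). These light-cone components determine an on-shell state.

In gravity, $dy$ is covariantly constant and $R_{vMNP}=0$, so the light-cone components again obey a closed equation. They are obtained by setting components with a lower index $v$ to zero, discarding those with a lower index $y$, and multiplying spinors by $\gamma^y$. Their curvature coupling, and their connection along $x^\mu$, are those of $g_{\mu\nu}$. Their connection along $v$ vanishes, and along $y$ it is linear in $\partial_yg_{\mu\nu}$ and $\partial_\mu a_\nu$. The extra components of the inverse metric are $g^{yv}=1$, $g^{\mu v}=-a^\mu$ and $g^{vv}=a^2-b$. The $(d+2)$-dimensional Lichnerowicz equation thus becomes
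\begin{equation}
\Big(\nabla_y+\tfrac12\partial_y\log\sqrt g+\tfrac14b\Big)\psi=-H\big|_{\nabla_\mu\to\nabla_\mu+\frac12a_\mu}\,\psi .
\end{equation}
Both cases have the form
\begin{equation}\label{eq:schr}
\partial_y\psi=\Big[-H(\lambda\chi)+\sum_i\lambda_i(\dot\chi_iX_i+\ddot\chi_iY_i)+\sum_{i\neq j}\lambda_i\lambda_j\dot\chi_i\dot\chi_jY_{ij}\Big]\psi ,
\end{equation}
where $X_i$ and $Y_i$ depend on $y$ only through the $\lambda_j\chi_j$ with $j\ne i$. In gauge theory $X_i$ is a matrix-valued function and the $Y$'s vanish. In gravity $Y_i$ is a scalar function, and $X_i$ is a vector field plus a matrix-valued function.

Let $V_S$ be the coefficient of $\prod_{i\in S}\lambda_i$ in the bracket of (\ref{eq:schr}). Iterating the equation with $\chi_i=e^{-w_iy}$, and removing the last propagator, gives the tree amplitude of the probe,
\begin{equation}\label{eq:M}
M(w)=\sum_{(S_1,\dots,S_m)}\frac{V_{S_m}\cdots V_{S_1}}{\Delta_{S_1}\Delta_{S_1\cup S_2}\cdots\Delta_{S_1\cup\dots\cup S_{m-1}}}.
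\end{equation}
The sum is over ordered partitions of $[n]$, and each $V_S$ is evaluated on the momentum flowing into it.

\subsection{Sum over solutions}
We next show that
\begin{equation}\label{eq:sum}
\sum_{\rm sol}\frac{\mathcal I}{J}=M(w).
\end{equation}
We use two published results. Each is needed only up to a constant that is independent of the kinematics.
\begin{itemize}
\item[(a)] In any dimension, a color-ordered gluon tree amplitude is the sum, over the solutions of the Scattering Equations, of the Parke-Taylor factor times the reduced Pfaffian divided by the Jacobian \cite{CHY,DG}.
\item[(b)] The tree amplitudes of the graviton, two-form and dilaton in any dimension, and those of type II supergravity in ten dimensions, are KLT bilinears in two sets of (super-)Yang-Mills amplitudes \cite{KLT,BDHK}. By KLT orthogonality \cite{CHYklt}, if the two sets are $\sum_{\rm sol}\theta_\rho N/J$ and $\sum_{\rm sol}\theta_\rho\tilde N/J$, their bilinear is $\sum_{\rm sol}N\otimes\tilde N/J$.
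\end{itemize}
Both apply to our kinematics by continuity. No propagator is singular, and we have found $(n-1)!$ simple solutions, which is the generic number for $n+2$ particles.

\paragraph{Scalar probe.}
A gluon polarized along one further flat direction is a minimally coupled scalar. For two such gluons at $0$ and $\infty$, the reduced Pfaffian is proportional to $\mathcal P_{[n]}/\prod_i\sigma_i$ and the Parke-Taylor factor to $\theta_\rho/\prod_i\sigma_i$. The measure supplies $\prod_i\sigma_i^2/J$. Thus (a) gives (\ref{eq:sum}) for $\mathcal I=\mathcal C N_0$, up to a constant.

\paragraph{Probe of any spin.}
The Bianchi identity and the field equation imply $D^2F_{\mu\nu}=2i[F_\mu{}^\alpha,F_{\alpha\nu}]$, or
\begin{equation}\label{eq:Phi}
D^2\Phi+[\![\Phi,\Phi]\!]=0,\qquad[\![t\otimes\phi,t'\otimes\phi']\!]=[t,t']\otimes[\phi,\phi'].
\end{equation}
The field strength is therefore a gauged bi-adjoint scalar, as observed by Cheung and Mangan \cite{CM}. Solve (\ref{eq:Phi}) with one-particle terms $t_i\otimes\phi_i$, where the $\phi_i$ are free noncommuting symbols, and use the solution in place of $R(\Phi)$ in (\ref{eq:probeYM}). This gives
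\begin{equation}
M=\sum_\rho\phi_{\rho_1}\cdots\phi_{\rho_r}M_\rho .
\end{equation}
The recursive solution is unique, so the amplitude for $R$ follows by setting $\phi_i=R(f_i)$. Comparing with (\ref{eq:N}), we must show
\begin{equation}\label{eq:Mrho}
M_\rho=\sum_{\rm sol}\frac{\mathcal C\,2^r\theta_\rho\,\mathcal P_{\bar\rho}}{J}.
\end{equation}

We derive this from the scalar case by a choice of polarizations, in the spirit of \cite{CSW}. Relabel so that $\rho=(1,\dots,r)$. Add $2r$ dimensions spanned by vectors $e_a,\bar e_a$, whose only nonzero products are $e_a\cdot\bar e_b=\delta_{ab}$. Give leg $a\le r$ the polarization $e_a$, and add $\bar e_{a-1}$ to its momentum, with $\bar e_0=0$. Add $\bar e_r$ to $L_-$ and $\sum_a\bar e_a$ to $L_+$. No product of two momenta changes. If a set $S$ meets $\rho$, and $a$ is the largest element of $S\cap\rho$, then $e_a$ is orthogonal to every momentum and polarization in $S$.

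On the worldsheet, this removes every cycle of length at least two that meets $\rho$. The cycles of length one are $C_{(a)}=2\theta_{a,a+1}$ for $a<r$, and $C_{(r)}=2$. Hence $\mathcal P_{[n]}$ becomes $2^r\theta_\rho\mathcal P_{\bar\rho}$.

In the field theory, the same fact shows that each term of the background that involves $\rho$ points along one of the $e_a$. The background is thus $A+B$, where $A$ is built from the legs in $\bar\rho$ and $B$ lies in the span of the $e_a$. All contractions of $B$ with $A$ or with $B$ vanish, and so does $B^N\partial_NA$. Equation (\ref{eq:YM}) reduces to
\begin{equation}
D^2B_M=2i[B^N,\partial_NB_M].
\end{equation}
This is (\ref{eq:Phi}) for the color-valued vector field $\Phi=-iB^N\partial_N$, and the wave operator of the scalar probe is $D^MD_M+2\Phi$. We have therefore realized the symbols as
\begin{equation}
\phi_a=e^{i\bar e_{a-1}\cdot X}(-ie_a\cdot\partial)\quad(a\le r),\qquad\phi_j=0\quad(j>r).
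\end{equation}
Of all orderings of $\phi_1,\dots,\phi_r$, only $\phi_1\cdots\phi_r$ does not annihilate $e^{i\bar e_r\cdot X}$, and it acts with coefficient one. The scalar amplitude in this configuration is thus $M_\rho$. This proves (\ref{eq:Mrho}), with the same constant as in the scalar case.

\paragraph{Gravity.}
We have just found the gauge-theory amplitudes of scalar, gluon and gluino probes in the light-cone basis. For the gluino we first add flat directions until $d+2=10$. The light-cone states of the gravitational probes are tensor products of these states, so (b) gives (\ref{eq:sum}) for $\mathcal I=N_R\otimes N_{\tilde R}$, up to a constant.

\paragraph{Normalization.}
Take the term of highest degree in $p$ at fixed $\omega$. Each $V_S$ has degree at most one in gauge theory and at most two in gravity, so only partitions into single legs contribute. Their vertices are $2t_i\,\epsilon_i\cdot p$ and $(2\epsilon_i\cdot p)^2$, while $N_R\to\prod_i2\epsilon_i\cdot p$. Now write $1/\Delta_S=\int_0^\infty dt\,e^{-t\Delta_S}$ and Fourier transform in $\omega$. In gauge theory this gives, up to the unknown constant,
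\begin{equation}\label{eq:ngon}
\int_0^1d^n\nu\ \theta_{(1,\dots,n)}\,e^{\sum_{i<j}s_{ij}y_{ij}c_{ij}}=\Theta(y_{12})\cdots\Theta(y_{n-1,n})\,e^{\sum_{i<j}s_{ij}|y_{ij}|}
\end{equation}
as distributions in $y$, where $\Theta$ is the step function. Summing over orderings with (\ref{eq:eik}) removes $\theta_{(1,\dots,n)}$ and the step functions. In gravity we obtain this summed equation directly. Both of its sides are continuous in $y$ and equal to one at $y=0$. The constant is therefore one in both cases, which completes the proof of (\ref{eq:sum}).

\subsection{The ends of the cylinder}
Let $\mathcal S[\chi]$ be the interaction-picture evolution operator of (\ref{eq:schr}) from $y=-\infty$ to $y=\infty$. Its Dyson series terminates because $\lambda_i^2=0$. Insert $\chi_i(y)=\int\frac{d\omega_i}{2\pi}\hat\chi_i(w_i)e^{-w_iy}$ into this series. A term with vertices $V_{S_1},\dots,V_{S_m}$ at times $\tau_1<\dots<\tau_m$ contains the exponential
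\begin{equation}
\exp\Big(-i\tau_m\sum_i\omega_i-\sum_{a<m}(\tau_{a+1}-\tau_a)\,\Delta_{S_1\cup\dots\cup S_a}\Big).
\end{equation}
The integrals over the time differences converge by (\ref{eq:Delta}) and give the denominators of (\ref{eq:M}). The integral over $\tau_m$ gives $2\pi\delta(\sum_i\omega_i)$. Comparing with (\ref{eq:Kw}) and (\ref{eq:sum}), we find
\begin{equation}\label{eq:KS}
\mathcal K[\chi]=\langle\ell_+|\mathcal S[\chi]|\ell_-\rangle .
\end{equation}

Now take the profiles (\ref{eq:chi}). The terms $\dot\chi_i\dot\chi_j$ in (\ref{eq:schr}) vanish identically, and the evolution from $0$ to $T$ is $e^{-TH}$. Consider an interval $[y_0,y_0+\kappa]$ on which only $\chi_j$ varies. There we can write $H(\lambda\chi)=H'+\lambda_j\chi_jH''$, and $H'$, $H''$, $X_j$ and $Y_j$ do not depend on $y$. Since $\lambda_j^2=0$, the evolution across the interval is exactly
\begin{equation}
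e^{-\kappa H'}+\lambda_j\int_{y_0}^{y_0+\kappa}dy\ e^{-(y_0+\kappa-y)H'}\big(-\chi_jH''+\dot\chi_jX_j+\ddot\chi_jY_j\big)e^{-(y-y_0)H'}.
\end{equation}
Integrate the last term by parts once and let $\kappa\to0$. The limit is
\begin{equation}\label{eq:switch}
1\pm\lambda_j\big(X_j-[H',Y_j]\big),
\end{equation}
with the upper sign when leg $j$ is switched on and the lower sign when it is switched off. The limit is elementary, since each plane-wave matrix element is a finite sum of integrals of exponentials over bounded regions.

The same legs are present when $j$ is switched on as when it is switched off. The two factors (\ref{eq:switch}) are therefore inverse to each other. Let $U$ be the ordered product of the $n$ factors with the upper sign. Then (\ref{eq:KS}) becomes
\begin{equation}\label{eq:heat}
e^{-T\ell_+^2}\int_0^1d^n\nu\int_0^Td^ny\ e^{\sum_iy_iE_i}\,\mathcal I=\langle\ell_+|\,U^{-1}e^{-TH}U\,|\ell_-\rangle .
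\end{equation}
This holds for all $n$, all $T>0$ and off-shell $\ell_\pm$. The operator $U$ does not depend on $T$. In gauge theory it is a gauge transformation. In gravity it is a diffeomorphism combined with a local linear transformation of the probe.

\section{The amplitude}\label{sec:amp}
We close the loop by taking the trace of (\ref{eq:heat}) and integrating over $p$. The Gaussian factor allows this integral to be exchanged with the $\nu$ integrals and with the limit $\kappa\to0$. By (\ref{eq:gauss}), the result is
\begin{equation}\label{eq:W}
W_n(T)=\frac1{(4\pi T)^{d/2}}\int_0^1d^n\nu\int_0^Td^ny\ \exp\Big(\sum_{i<j}s_{ij}G_{ij}\Big)\langle\tr\mathcal I\rangle .
\end{equation}
It is the coefficient of $\lambda_1\cdots\lambda_ne^{iq\cdot x}$ in the traced diagonal of the kernel of $U^{-1}e^{-TH}U$. It is a finite sum of entire functions of the momenta divided by products of the $k_S^2$, so it continues uniquely out of the region (\ref{eq:region}).

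In the background field method \cite{AGS}, a real boson of mass $m$ contributes to the one-loop amplitude the multilinear term of
\begin{equation}\label{eq:Gamma}
\frac12\int_0^\infty\frac{dT}T\,e^{-m^2T}\int d^dx\,\mathcal D(x),\qquad\mathcal D(x)=\tr\langle x|e^{-TH}|x\rangle ,
\end{equation}
evaluated on the background (\ref{eq:bg}). Tadpoles are omitted, and self-energies on external legs are replaced by LSZ factors. We use dimensional regularization, in which pure powers of $T$ integrate to zero. It remains to compare this prescription with the limit $q\to0$ of $W_n$.

\subsection{Momentum conservation}
Let $n\geq4$. Approach a generic momentum-conserving point along an analytic family of on-shell data with $q=hq_0+O(h^2)$ and $q_0\cdot k_i\ne0$. Expanding $\mathcal D$ in the background gives a sum over partitions of $[n]$, with one multiparticle field for each block. If all blocks have at most $n-2$ legs, the term is regular at $h=0$. These terms are precisely the diagrams kept in (\ref{eq:Gamma}). The others are the tadpole, with a single block, and the bubbles with blocks $\{i\}$ and $[n]\setminus\{i\}$.

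In gauge theory, $U$ acts pointwise and cancels in the trace. The tadpole vanishes because the $n$-particle field is a sum of commutators. In a bubble, the $(n-1)$-particle field is $j/k'^2$, where $k'=q-k_i$, $k'\cdot j=0$, and $j$ is regular at $h=0$. For a parity-invariant $R$, Lorentz covariance restricts the numerator to
\begin{equation}
\Pi_0\,\epsilon_i\cdot j+\Pi_1\,(\epsilon_i\cdot q)(q\cdot j),
\end{equation}
with color suppressed. The functions $\Pi_0$ and $\Pi_1$ are entire in $q^2$ and $k_i\cdot q$. Since $\mathcal D$ is gauge invariant, the numerator vanishes for $\epsilon_i=k_i$, which gives $\Pi_0=-\Pi_1\,k_i\cdot q$. The bubble therefore has a finite limit that does not depend on $q_0$:
\begin{equation}\label{eq:LSZ}
\Pi_1\,\frac{(\epsilon_i\cdot q)(q\cdot j)-(k_i\cdot q)(\epsilon_i\cdot j)}{q^2-2k_i\cdot q}\ \longrightarrow\ \frac12\,\Pi_1(0)\,\epsilon_i\cdot j .
\end{equation}
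At second order in momenta, gauge invariance fixes the two-point kernel to be $\Pi_1(0)(k'^\mu k^\nu-k\cdot k'\,\eta^{\mu\nu})$. A self-energy insertion, which has $k'=-k$, would thus give $\Pi_1(0)\,\epsilon_i\cdot j$. The limit (\ref{eq:LSZ}) is half of this, which is exactly the LSZ factor. By dimensional analysis $\Pi_1(0)\propto T^{2-d/2}$, so it contributes only for massive loops.

In gravity we take the loop to be massless, and define the limit as the constant term of the Laurent series in $h$. Each factor of $U$ has the form $1+\lambda_j(\xi^\mu\partial_\mu+\text{matrix})$, and conjugation by it changes $\mathcal D$ by $-\lambda_j\partial_\mu(\xi^\mu\mathcal D)$. Every term of $W_n$ that involves $U$ thus carries an overall factor of $q$, and vanishes at $h=0$ unless it contains a field with at least $n-1$ legs.

Consider any term with such a field, whether or not it involves $U$. Its loop has at most two insertions of the background, and all scalar products of their momenta are $O(h)$. This loop is a finite sum of tensors, each multiplied by a power of $T$ and by an entire function of $T$ times these scalar products. Each Laurent coefficient in $h$ is then a finite sum of pure powers of $T$, and integrates to zero. The massless LSZ corrections vanish for the same reason.

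The limit therefore reproduces (\ref{eq:Gamma}) in both cases. With the momentum-conserving $\delta$-function removed, the one-loop amplitude for every $n\ge4$ is
\begin{equation}\label{eq:main}
\boxed{\ A_n=\frac12\int_0^\infty\frac{dT}{T}\,\frac{e^{-m^2T}}{(4\pi T)^{d/2}}\,\lim_{q\to0}\int_0^1d^n\nu\int_0^Td^ny\ \exp\Big(\sum_{i<j}s_{ij}G_{ij}\Big)\,\langle\mathcal J\rangle\ }
\end{equation}
Here $\mathcal J$ is the sum of $\tr\mathcal I$ over the fields and ghosts of mass $m$. The standard one-loop determinants \cite{CD,FT} give the following list, where $\mathrm V$ is the vector, $\mathrm D$ is the Dirac spinor and $\mathcal N=\tr N_{\mathbf 8_v}-\tr N_{\mathbf 8_s}$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{ll}
\hline
Fields in the loop & $\mathcal J$\\
\hline
Gluon and ghosts & $\tr\mathcal C\,(\tr N_{\rm V}-2N_0)$\\
Complex scalar of any mass & $2\tr\mathcal C\ N_0$\\
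Dirac fermion of any mass & $-\tr\mathcal C\,\tr N_{\rm D}$\\
Maximal SYM, $d\le7$ & $\tr\mathcal C\ \mathcal N$\\
Graviton and ghosts & $\frac12(\tr N_{\rm V})^2+\frac12\tr(N_{\rm V}^2)-2N_0\tr N_{\rm V}$\\
Maximal supergravity, $d\le7$ & $\mathcal N^2$\\
\hline
\end{tabular}
\end{center}
The color trace is taken in the representation of the loop, so nonplanar terms are included. The first two graviton terms are the trace of $N_{\rm V}\otimes N_{\rm V}$ over symmetric tensors, a subspace preserved by (\ref{eq:schr}).

\subsection{Low multiplicities}
For $n=2$ we can check (\ref{eq:KS}) in gauge theory without using the CHY formula. Write $c=c_{12}$, $s=s_{12}$ and $y=y_{12}$, and define
\begin{equation}
\epsilon_{12}=(\epsilon_1\cdot k_2)\epsilon_2-(\epsilon_2\cdot k_1)\epsilon_1,\qquad f_{ij}=[f_i,f_j]+(\epsilon_i\cdot k_j)f_j-(\epsilon_j\cdot k_i)f_i .
\end{equation}
Expanding (\ref{eq:N}) gives
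\begin{eqnarray}
N_R&=&\big[\epsilon_1\cdot(2p+k_2)+2R(f_1)\big]\big[\epsilon_2\cdot(2p-k_1)+2R(f_2)\big]\nonumber\\
&&-\,2(1-c)\big[p\cdot\epsilon_{12}+R(f_{12})\big]+s\,\epsilon_1\cdot\epsilon_2\,(1-c^2).\label{eq:N2}
\end{eqnarray}
With $u=\cot\pi\nu_{12}$, the basic integral for the color structure $t_1t_2$ is
\begin{equation}
\int_0^1d\nu_{12}\,\theta_{12}\,e^{syc}=\int_{-\infty}^\infty\frac{du}{2\pi}\,\frac{e^{-isyu}}{1+iu}=\Theta(y)\,e^{sy}.
\end{equation}
An insertion of $c$ acts as $s^{-1}\partial_y$. Hence $1-c$ gives $-\delta(y)/s$, and $1-c^2$ gives $-\delta(y)/s-\delta'(y)/s^2$. The first line of (\ref{eq:N2}) yields two time-ordered cubic vertices. After an integration by parts, the second line yields the single vertex
\begin{equation}
\chi_1\chi_2\Big[2p\cdot A_{12}+\frac2sR(f_{12})-\epsilon_1\cdot\epsilon_2\Big]+\frac{\epsilon_1\cdot\epsilon_2}{2s}(\dot\chi_1\chi_2-\chi_1\dot\chi_2),
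\end{equation}
where $A_{12}=[2\epsilon_{12}+\epsilon_1\cdot\epsilon_2\,(k_1-k_2)]/2s$. This $A_{12}$ is the two-particle solution of (\ref{eq:YM}), and $f_{12}/s$ is the corresponding term of $\Phi$. The term $-\epsilon_1\cdot\epsilon_2$ is the seagull vertex, and the last term is $iA_y$. All of them agree with (\ref{eq:probeYM}).

For maximal SYM, the supertrace $\str=\tr_{\mathbf 8_v}-\tr_{\mathbf 8_s}$ vanishes on products of fewer than four $f$'s. On four it gives $\frac12t_8$, where
\begin{equation}
t_8(f_1,f_2,f_3,f_4)=\tr(f_1f_2f_3f_4)-\tfrac14\tr(f_1f_2)\tr(f_3f_4)+\mathrm{cyc}(2,3,4).
\end{equation}
At four points, (\ref{eq:eik}) then gives the constant $\mathcal N=8t_8$, and the $\nu$ integral is (\ref{eq:ngon}). Let $Tu_i$ be the proper times between successive vertices around the loop. Combining the four cyclic rotations of each ordering, we obtain
\begin{eqnarray}
A_4&=&\frac{4t_8}{(4\pi)^{d/2}}\,\tr(t_1t_2t_3t_4)\int_0^\infty\frac{dT}{T^{d/2-3}}\int_0^1d^4u\ \delta\Big(1-\sum_iu_i\Big)\,e^{-2T(s_{12}u_2u_4+s_{23}u_1u_3)}\nonumber\\
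&&+\ \mathrm{perm}(2,3,4).
\end{eqnarray}
Since $t_8\propto s_{12}s_{23}A^{\rm tree}(1,2,3,4)$, each term is the box of \cite{LS}. The integrand $\mathcal N^2$ gives the same six boxes with $4t_8\tr(t_1t_2t_3t_4)$ replaced by $32t_8^2$, which is the known supergravity amplitude \cite{GSB}.

At five points $\mathcal N$ depends on $\nu$. An ordered product of five $f$'s equals the symmetrized product, plus one half of each symmetrized product with one commutator, plus shorter products. Only the terms with one commutator have a nonzero supertrace. The second identity in (\ref{eq:eik}) then gives the correlator known from \cite{EHST},
\begin{equation}
\mathcal N=16\sum_i\epsilon_i\cdot p\ t_8(f_1,\dots,\widehat{f_i},\dots,f_5)+8\sum_{i<j}c_{ij}\,t_8(f_{ij},f_k,f_l,f_m),
\end{equation}
where the hat denotes omission and $k,l,m$ are the remaining legs. Write $c_{ij}=1-2\theta_{ji}$. The part of (\ref{eq:Mrho}) of highest degree in $p$, for $\rho=(j,i)$, evaluates the insertion of $-2\theta_{ji}$ into (\ref{eq:ngon}). It vanishes unless $j=i+1$, and in that case it replaces $\Theta(y_{ij})$ by $\delta(y_{ij})/s_{ij}$. The single integral (\ref{eq:main}) thus contains the pentagon together with the one-mass boxes, whose coefficients are proportional to $t_8(f_{i,i+1},f_k,f_l,f_m)/s_{i,i+1}$.

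\section{Conclusions and Discussions}
We have shown that the left-handed integral, with its chiral coordinates on a real circle, is the heat kernel in a tree-level gauge or gravitational background. Its trace gives the one-loop amplitudes (\ref{eq:main}) at every multiplicity. In the four-point SYM amplitude of \cite{LS} the kinematic integrand is constant, and the chiral integrals only order the vertices. In general they also generate the contact vertices and the attached trees. Gravity follows by replacing the color factor with a second kinematic factor. This double copy has Feynman propagators, and it does not require loop-level numerators that obey Jacobi identities. We have not constructed such numerators.

The result has some limitations. We proved that the integral equals the field-theory amplitude, but we did not derive it from a path integral on the torus, and modular invariance plays no role. The integral is defined in the region (\ref{eq:region}), so momentum conservation is imposed only after the worldsheet integration. The external states are gluons or gravitons, and the phases of chiral fermion determinants are not included.

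Equation (\ref{eq:heat}) contains more information than we have used, since it gives the untraced propagator with both ends off shell. Multi-loop diagrams in the background field method are built from such propagators. It would be interesting to see whether sewing these cylinders leads to an equally compact formula at higher genus.

\end{document}
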